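\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title[Massey products of symbols]{Massey products of symbols\\ and pro-$p$ groups of elementary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ and every pro-$p$ group of elementary type, we show that a Massey product of symbols, of any length and any degrees, contains zero as soon as the adjacent cup-products vanish. For arbitrary homogeneous classes this is false. We find the exact length at which it fails for $\Z_p^d\rtimes G$, where $G$ is any torsion-free pro-$p$ group of elementary type and $d$ is large.
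\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$ and put $k=\mathbb F_p$. For a pro-$p$ group $G$ we write $\rmH^\bullet(G)=\rmH^\bullet(G,k)$, and we denote cup-products by juxtaposition. The pro-$p$ groups {\sl of elementary type} are built from free and Demushkin groups by free products and cyclotomic semidirect products (see \S~\ref{ssec:et}). I.~Efrat conjectured that the maximal pro-$p$ Galois group $G_\K(p)$ of a field $\K$ with a primitive $p$-th root of unity is of this kind whenever it is finitely generated. A proof appears in a recent preprint of P.~Pstr\k{a}gowski \cite[Thm.~1.3]{Ps}.

Let $\alpha_1,\ldots,\alpha_n\in\rmH^\bullet(G)$, $n\geq3$, be homogeneous of positive degree. Their Massey product can be defined only if
\begin{equation}\label{eq:cup}
\alpha_1\alpha_2=\alpha_2\alpha_3=\cdots=\alpha_{n-1}\alpha_n=0.
\end{equation}
The {\sl strong $n$-Massey vanishing property} asks that \eqref{eq:cup} imply $0\in\langle\alpha_1,\ldots,\alpha_n\rangle$ for classes of degree one. If the implication holds for all homogeneous classes of positive degree, we say that the property holds {\sl in all degrees}. For $G$ of elementary type the following is known.
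\begin{itemize}
\item[(a)] C.~Quadrelli proved the property in degree one, for every $n$. In \cite[Thm.~1.2]{Q1} the orientation takes values in $1+4\Z_2$ if $p=2$; this hypothesis is removed in \cite[Thm.~1.3]{Q2}.
\item[(b)] A.~P\'al and G.~Quick computed the least $n=b(G)\in[3,\infty]$ for which the cochain algebra of $G$ is not $A_n$-formal. They deduced the property in all degrees for $n<b(G)$ \cite[Thm.~1.8, Rem.~1.10]{PQ}.
\end{itemize}
The first result restricts the degrees, and the second restricts the length. We remove both restrictions for {\sl symbols}, that is, cup-products of one or more classes of degree one. Triple Massey products of symbols over general fields were studied by E.~Matzri \cite{Ma}.

\begin{thm}\label{thm:main}
Let $p$ be any prime, $G$ a pro-$p$ group of elementary type, and $n\geq3$. If $\alpha_1,\ldots,\alpha_n$ are symbols of arbitrary degrees satisfying \eqref{eq:cup}, then $\langle\alpha_1,\ldots,\alpha_n\rangle$ is defined and contains $0$.
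\end{thm}

The case of degree one is (a). In higher degrees the induction of \cite{Q1} is not available, because neighbouring symbols in a semidirect product need be neither proportional nor inflated from the base. We construct instead a solution on the abelian normal subgroup, show that it is essentially unique, and prove that it extends over each building block.

Combining Theorem~\ref{thm:main} with \cite[Thm.~1.3]{Ps} gives the next statement. For the fields listed in \cite[Prop.~3.7]{Q1} it does not depend on \cite{Ps}.

\begin{cor}
Let $\K$ be a field with a primitive $p$-th root of unity and with $\K^\times/(\K^\times)^p$ finite. Every sequence of $n\geq3$ symbols in $\rmH^\bullet(G_\K(p))$ satisfying \eqref{eq:cup} has a Massey product containing $0$.
\end{cor}

One would like to replace symbols by arbitrary classes. This is impossible: for torsion-free groups, the bound in (b) becomes sharp after sufficiently many semidirect products.

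\begin{thm}\label{thm:sharp}
Let $(G,\theta)$ be of elementary type, with $G$ torsion-free, and put $b=b(\Z_p^2\rtimes_\theta G)$. For all sufficiently large $d$ and all $n\geq3$, the group $\Z_p^d\rtimes_\theta G$ has the strong $n$-Massey vanishing property in all degrees if, and only if, $n<b$. If $b<\infty$, this group has a $b$-fold Massey product which is defined and does not contain $0$.
\end{thm}

By \cite[Thms.~1.2 and~1.8]{PQ}, one has $b=b(\Z_p^d\rtimes G)$ for every $d\geq2$, with the following values. If $p=2$ and $\theta(G)\not\subseteq1+4\Z_2$, then $b=3$. Otherwise write $\theta(G)=1+q\Z_p$, where $q$ is a power of $p$, and $q=\infty$ if $\theta=1$. Then $b=\min\{q,2p\}$ if the construction of $G$ uses a Demushkin group of rank at least $4$, and $b=q$ if it does not. Since the property passes to retracts, we obtain the following.

\begin{cor}
Let $n\geq3$. All pro-$p$ groups of elementary type have the strong $n$-Massey vanishing property in all degrees if, and only if, $n<p$.
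\end{cor}

Theorem~\ref{thm:sharp} uses the results of \cite{PQ}; Theorem~\ref{thm:main} does not. We give no explicit bound on $d$, and Theorem~\ref{thm:sharp} leaves out pro-$2$ groups with torsion. In particular, we do not answer the following.

\begin{question}
Do all defined triple Massey products in $\rmH^\bullet(\Z_2^d\rtimes\{\pm1\})$ contain $0$?
\end{question}

\section{Massey products and cochains}

We write $C(G)$ for the dg algebra of normalized continuous $k$-valued cochains of $G$. The dual shuffle map $C(G\times G')\to C(G)\otimes C(G')$ is a quasi-isomorphism of dg algebras \cite[\S~17]{EM}. So is the map $C(\Z_p)\to\Lambda(t)$ which evaluates $1$-cochains at $1$.

\subsection{Massey systems}
Fix $n\geq1$ and positive integers $d_1,\ldots,d_n$. A {\sl window} is a non-empty interval $I\subseteq[1,n]$ of integers. Put $m(I)=\sum_{i\in I}(d_i-1)$, and write $I=J|K$ if $I$ is the window $J$ followed by the window $K$.

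Let $C$ be a dg algebra and $\alpha_i\in\rmH^{d_i}(C)$. A {\sl Massey system} for $(\alpha_i)$ is a family $a_I\in C^{m(I)+1}$ such that $a_{\{i\}}$ represents $\alpha_i$ and
\begin{equation}\label{eq:system}
da_I=\sum_{I=J|K}(-1)^{m(J)}a_Ja_K.
\end{equation}
If \eqref{eq:system} holds on all proper subwindows of $I$, its right-hand side is a cocycle. Thus {\sl the obstruction to choosing $a_I$ lies in $\rmH^{m(I)+2}$}. Omitting $I=[1,n]$ gives a {\sl defining system}, whose {\sl value} is the last obstruction. The Massey product is the set of values. It contains $0$ exactly when a Massey system exists.

We also use diagrams of dg algebras $C_I$, with compatible maps $C_J\to C_I$ for $J\subseteq I$. Then $a_I\in C_I$, and \eqref{eq:system} is read in $C_I$.

Let $\fn$ be the graded algebra with basis $E_I$ of degree $-m(I)$, where $E_JE_K=-(-1)^{m(J)m(K)}E_I$ if $I=J|K$, and all other products are zero. For $a=\sum a_I\otimes E_I$, equations \eqref{eq:system} become the Maurer--Cartan equation $da+a^2=0$. A {\sl gauge transformation} is a map
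\[a\longmapsto gag^{-1}-(dg)g^{-1},\qquad g=1+u,\quad \deg u=0.\]
It preserves the Maurer--Cartan equation, the classes of the $a_{\{i\}}$, and the value of a defining system. The element $g=1+u\otimes E_I$ changes $a_I$ by $-du$, and affects only windows containing $I$. We use the associative Goldman--Millson theorem, which holds in any characteristic (see \cite{MR}, in particular \S~7.4).

\begin{prop}\label{prop:GM}
Let $\mathcal D,\mathcal D'$ be non-unital dg algebras with an additional grading by lengths $1,\ldots,n$. A length-preserving quasi-isomorphism $\mathcal D\to\mathcal D'$ induces a bijection on gauge classes of Maurer--Cartan elements.
\end{prop}

Gauge transformations lift along any surjection of such algebras. Hence, along a surjection, a system lifts as soon as a gauge equivalent system does.

\subsection{Massey systems from representations}
Modules in this subsection are finite-dimensional over $k$.

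\begin{lem}\label{lem:factor}
Let $G_I$ be pro-$p$ groups with compatible maps $G_I\to G_J$ for $J\subseteq I$. For each $i$ let $P_i$ be a $G_{\{i\}}$-module, $x_i\in P_i$ an invariant vector, and $y_i\in\rmH^{d_i}(G_{\{i\}},P_i^*)$. Suppose that
\[y_i\otimes x_{i+1}=0\quad\text{in }\rmH^{d_i}(G_{[i,i+1]},P_i^*\otimes P_{i+1})\qquad(i<n).\]
Then the diagram $C(G_I)$ has a Massey system for the classes $y_i(x_i)$.
\end{lem}

\begin{proof}
Represent the $y_i$ by cocycles, and choose $h_i$ with $dh_i=(-1)^{d_i-1}y_i\otimes x_{i+1}$. Obtain $a_{[i,j]}$ from the cup-product $x_ih_ih_{i+1}\cdots h_{j-1}y_j$ by contracting each $P_s$ with $P_s^*$. The Leibniz rule gives \eqref{eq:system}.
\end{proof}

A {\sl tower} is a sequence of surjections of $G$-modules $\cdots\to P_2\to P_1\to P_0=0$, with $\ker(P_h\to P_{h-1})=kx_h$ one-dimensional. Let $y_h\in\rmH^1(G,P_h^*)$ be the class of the extension $P_{h+1}$ of $P_h$ by $k$. An extension splits after push-out along its own inclusion, so
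\begin{equation}\label{eq:tower}
y_h\otimes x_{h+1}=0.
\end{equation}
We call the classes $y_h(x_h)\in\rmH^1(G)$ the {\sl characters} of the tower. They are the entries next to the diagonal of the corresponding unitriangular representation. By \eqref{eq:tower}, consecutive characters have zero cup-product.

Demushkin groups have the strong $n$-Massey vanishing property in degree one (\cite[Thm.~3.5]{PS}; see also \cite[Prop.~4.1]{MT}). By Dwyer's correspondence \cite{Dw}, this says the following.

\begin{prop}\label{prop:Dem}
For a Demushkin group, every finite sequence of degree one classes satisfying \eqref{eq:cup} is the sequence of characters of a tower.
\end{prop}

\section{Oriented pro-$p$ groups}

\subsection{Groups of elementary type}\label{ssec:et}
An {\sl orientation} of $G_0$ is a continuous homomorphism $\theta\colon G_0\to1+p\Z_p$. For $A\simeq\Z_p^r$ we form $A\rtimes G_0$, with $G_0$ acting by $\theta$, and we extend $\theta$ trivially on $A$. The oriented groups of elementary type are obtained by such semidirect products and by free pro-$p$ products from two kinds of blocks: finitely generated free pro-$p$ groups with any orientation, and Demushkin groups with their canonical orientation \cite[Def.~3.4]{Q1}.

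By \cite{La}, a Demushkin group of rank $1$ is $\Z/2$, with $\theta$ onto $\{\pm1\}$, and one of rank $2$ is $\Z_p\rtimes_\theta\Z_p$. We may therefore take as blocks the free groups, $\Z/2$, and the Demushkin groups of rank at least $3$. The last are Poincar\'e duality groups of dimension $2$.

We regard $\rmH^1(A)$ as the space of characters of $A\rtimes G_0$ vanishing on $G_0$. The Leray--Hirsch theorem gives:
\begin{itemize}
\item[(LH)] If $v_1,\ldots,v_r\in\rmH^1(A\rtimes G_0)$ restrict to a basis of $\rmH^1(A)$, their square-free monomials form a basis of $\rmH^\bullet(A\rtimes G_0)$ over $\rmH^\bullet(G_0)$.
\end{itemize}

\subsection{The Kummerian property}
Let $(G,\theta)$ be of elementary type. Every $v\in\rmH^1(G)$ has a {\sl lift}: a continuous map $\hat v\colon G\to\Z_p$ reducing to $v$, with $\hat v(gh)=\hat v(g)+\theta(g)\hat v(h)$. For Demushkin groups this is \cite[Thm.~4]{La}. It is clear for free groups, and it passes to free and semidirect products.

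Let $\epsilon\in\rmH^1(G)$ be the reduction of $\binom\theta2$. It is zero unless $p=2$ and $\theta(G)\not\subseteq1+4\Z_2$. Put $T=1+X$, and let $G$ act on $k[[X]]$ by
\[g\cdot F(T)=T^{\hat v(g)}F(T^{\theta(g)}).\]
Then $gX^{h-1}\equiv X^{h-1}+(v+(h-1)\epsilon)(g)X^h$ modulo $X^{h+1}$. Hence the modules $P_h(\hat v)=k[[X]]/(X^h)$, with $x_h=X^{h-1}$, form a tower whose $h$-th character is $v+(h-1)\epsilon$. (For $\epsilon=0$, compare the treatment of $\langle v,\ldots,v\rangle$ in \cite[\S~3.3]{Q1}.) In particular,
\begin{equation}\label{eq:square}
v(v+\epsilon)=0\qquad\text{for all }v\in\rmH^1(G).
\end{equation}

\begin{lem}\label{lem:norm}
Let $B$ be a Demushkin group of rank at least $3$, let $c,\beta\in\rmH^1(B)$ satisfy $c\beta=0$, and let $N\geq2$. There is a lift $\hat c$ such that $\beta$ is a corestriction from the open subgroup $V=\hat c^{-1}(p^N\Z_p)$.
\end{lem}

\begin{proof}
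By Poincar\'e duality, corestriction in degree one is the transpose of restriction. So we need $\beta$ to be orthogonal to $K=\ker(\rmH^1(B)\to\rmH^1(V))$. If $c=0$, take $\hat c=0$.

The group $V$ is the stabilizer of $0$ for the action $z\mapsto\theta(g)z+\hat c(g)$ on $\Z/p^N$. If $\epsilon(g)=0$, then $1+\theta(g)+\cdots+\theta(g)^{s-1}$ has the same valuation as $s$. The orbit of $0$ under such a $g$ is therefore the subgroup generated by $\hat c(g)$.

If $c\notin k\epsilon$, take any lift, and choose $g$ with $\epsilon(g)=0\neq c(g)$. Then $B=\overline{\langle g\rangle}V$, so $K=kc$, as required.

There remains the case $p=2$, $c=\epsilon\neq0$. Here $B$ acts on $\Z/4$ through the Klein group $\{z,z+2,1-z,3-z\}$. Consequently the second binary digit of $\hat c$ is a character $\psi$. Replacing $\hat c$ by $\hat c+2\hat u$ replaces $\psi$ by $\psi+u$. Since $\dim\beta^\perp\geq2$, we can arrange that $\psi\in\beta^\perp\smallsetminus k\epsilon$. Choose $g$ with $\epsilon(g)=0\neq\psi(g)$. Then $\ker c=\overline{\langle g\rangle}V$, so $\dim K\leq2$. Hence $K=kc+k\psi\subseteq\beta^\perp$.
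\end{proof}

\section{Vanishing of Massey products of symbols}

In this section $G=A\rtimes G_0$, with $G_0$ of elementary type and $A$ free abelian pro-$p$ of finite rank. We fix symbols $\alpha_i\in\rmH^{d_i}(G)$, $1\leq i\leq n$, satisfying \eqref{eq:cup}, each with a chosen factorization into classes of degree one. We allow any $n\geq1$. Let $W_i\subseteq\rmH^1(A)$ be the span of the restrictions of the factors of $\alpha_i$, and put $W_I=\bigcap_{i\in I}W_i$.

\subsection{Frames}
There is a finite family of vectors $t_l\in\rmH^1(A)$ and windows $I_l$ such that, for every window $I$,
\begin{equation}\label{eq:adapted}
(t_l)_{I_l\supseteq I}\ \text{ is a basis of }W_I.
\end{equation}
Indeed, put $W_0=W_{n+1}=0$, and attach to $[i,j]$ a basis of a complement of $W_{[i-1,j]}+W_{[i,j+1]}$ in $W_{[i,j]}$. For fixed $h$, the spaces $W_{[i,j]}=W_{[i,h]}\cap W_{[h,j]}$ with $i\leq h\leq j$ are the intersections of the terms of two flags in $W_h$. Our choice is the usual construction of a basis adapted to both flags, which gives \eqref{eq:adapted}.

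A {\sl frame} is such a family together with homomorphisms $\hat t_l\colon A\to\Z_p$ lifting the $t_l$. Put
\[A_I=\Z_p^{\{l\,:\,I_l\cap I\neq\varnothing\}},\qquad r(I)=\operatorname{rk}A_I.\]
The $\hat t_l$ define maps $A\to A_I$, compatible with the projections $A_I\to A_J$. We also write $\hat t_l$ for the coordinates of $A_I$. The map $\rmH^\bullet(A_{\{i\}})\to\rmH^\bullet(A)$ is injective, and its image contains $\alpha_i|_A$.

Put $\nu_i=d_i-\dim W_i$ and $o_i=\dim W_{[i,i+1]}$. By \eqref{eq:square}, a symbol with factors $v,w$ is unchanged when we add a multiple of $v+\epsilon$ to $w$. Gaussian elimination therefore gives
\begin{equation}\label{eq:normal}
\alpha_i=\beta_i\prod_{I_l\ni i}(t_l+f_{l,i}),\qquad
\beta_i\in\rmH^{\nu_i}(G_0),\quad f_{l,i}\in\rmH^1(G_0).
\end{equation}
For the $o_i$ indices $l$ with $I_l\supseteq[i,i+1]$, put $c_{l,i}=f_{l,i+1}-f_{l,i}-\epsilon$. Then $(t_l+f_{l,i})(t_l+f_{l,i+1})=(t_l+f_{l,i})c_{l,i}$. The $t_l$ with $I_l$ meeting $[i,i+1]$ are linearly independent, so (LH) and \eqref{eq:cup} give
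\begin{equation}\label{eq:edge}
\beta_i\beta_{i+1}\prod_{I_l\supseteq[i,i+1]}c_{l,i}=0\qquad\text{in }\rmH^\bullet(G_0).
\end{equation}

Define the {\sl excess} of a window by
\[\ex(I)=m(I)+1-r(I)=\sum_{i\in I}\nu_i+\sum_{[i,i+1]\subseteq I}(o_i-1).\]
Suppose that all $\alpha_i\neq0$. If $o_i=0$, then \eqref{eq:edge} forces $\nu_i,\nu_{i+1}\geq1$. So the excess cannot decrease when a window is enlarged:
\begin{equation}\label{eq:excess}
\ex(I)\geq\ex(J)\geq\nu_i\geq0\qquad\text{for }i\in J\subseteq I.
\end{equation}

A {\sl framed system} is a Massey system in the diagram $C(A_I)$ for the classes $\alpha_i|_A$. It is {\sl reduced} if $a_I=0$ whenever $\alpha_i|_A=0$ for some $i\in I$. The left-to-right correction in the next proof is modelled on \cite[Prop.~4.1]{MT}.

\begin{lem}\label{lem:framed}
Every frame admits a reduced framed system. If all $\alpha_i$ are non-zero in $\rmH^\bullet(G)$, any two framed systems for the same frame are gauge equivalent.
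\end{lem}

\begin{proof}
On a window where all $\alpha_i|_A\neq0$, \eqref{eq:excess} gives $m(I)+2>r(I)$, so the obstruction group $\rmH^{m(I)+2}(A_I)$ is zero. On all other windows put $a_I=0$. This proves existence.

Let $a,a'$ be framed systems which agree on windows of length less than $s$. We treat the windows $I$ of length $s$ from left to right. The difference $a_I-a'_I$ is a cocycle of degree $r(I)+\ex(I)$. If it is a coboundary, a transformation $1+u\otimes E_I$ removes it. This covers the cases $s=1$ and $\ex(I)>0$.

Otherwise $I=\{i\}|J$ and $\ex(I)=0$. Then $\nu_i=0$, so $\alpha_i|_A$ is a non-zero multiple of the product of the coordinates of $A_{\{i\}}$. The other coordinates of $A_I$ come from $A_J$. Hence the top degree class of $a_I-a'_I$ equals $\alpha_i|_A\cdot[u]$ for a cocycle $u\in C^{m(J)}(A_J)$. One of the transformations $1\pm u\otimes E_J$ makes $a_I-a_I'$ a coboundary. Among windows of length at most $s$, it changes only $I$ and the next window to the right.
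\end{proof}

\subsection{Semidirect products with a block}

\begin{prop}\label{prop:block}
Suppose that $G_0=B$ is free, $\Z/2$, or Demushkin of rank at least $3$, and that all $\alpha_i\neq0$. For any frame, the diagram $C(A_I\rtimes B)$ has a Massey system for the classes \eqref{eq:normal}.
\end{prop}

\begin{proof}
{\sl Step 1: reduction to segments.} Call $[i,i+1]$ an {\sl edge}, of {\sl type} $(\nu_i,o_i,\nu_{i+1})$. Put $\kappa=1$ if $B$ is free, and $\kappa=2$ if $B$ is an infinite Demushkin group. A {\sl segment} is a maximal window in which every edge has excess less than $\kappa$ and no two consecutive edges have type $(0,2,0)$. For $B=\Z/2$ we declare $[1,n]$ to be the only segment.

The segments cover $[1,n]$, and two of them share at most one point. Systems on the segments can be made to agree at shared points by gauge transformations. A window $I$ contained in no segment has $\ex(I)\geq\kappa$, by \eqref{eq:excess}. For such a window,
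\[m(I)+2=r(I)+\ex(I)+1>r(I)+\kappa\geq\cd(A_I\rtimes B),\]
so there is no obstruction. We may thus assume that $[1,n]$ is a segment, intersecting the $I_l$ with it.

\smallskip
{\sl Step 2: normalization.} Suppose here that $B$ is an infinite Demushkin group. The possible types of edges are
\[(0,1,0),\quad(0,1,1),\quad(1,1,0),\quad(1,0,1),\quad(0,2,0).\]
At an edge of type $(0,1,1)$ one has $c_{l,i}\beta_{i+1}=0$. Subtracting $c_{l,i}$ from $f_{l,i+1}$ preserves \eqref{eq:normal} and makes $c_{l,i}=0$. It affects no other edge of this type.

At an edge of type $(1,1,0)$ preceded by one of type $(1,0,1)$, the window $I_l$ starts at $i$, and $c_{l,i}\beta_i=0$. Adding $c_{l,i}$ to $f_{l,i}$ preserves \eqref{eq:normal}, makes $c_{l,i}=0$, and affects no other edge. We make all these changes.

\smallskip
{\sl Step 3: the modules.} Choose lifts $\hat c_{l,i}$ on $B$, with $\hat c_{l,i}=0$ when $c_{l,i}=0$. Some of them will be specified in Step~4. If $I_l$ starts at $s$, choose a lift $\hat f_{l,s}$ and put
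\[\hat v_{l,i}=\hat t_l+\hat f_{l,s}+\sum_{s\leq j<i}\hat c_{l,j},\qquad
P_{l,i}=P_{i-s+1}(\hat v_{l,i})\qquad(i\in I_l).\]
This is a module over $A_{\{i\}}\rtimes B$. Let $x_{l,i}$ and $y_{l,i}$ be the vector and the class given by its tower. Then
\[y_{l,i}(x_{l,i})=v_{l,i}+(i-s)\epsilon=t_l+f_{l,i}.\]
For $I_l\supseteq[i,i+1]$, the class $z_{l,i}=y_{l,i}\otimes x_{l,i+1}$ has two properties.
\begin{itemize}
\item[(i)] It vanishes on $A_{[i,i+1]}\rtimes V$, where $V=\hat c_{l,i}^{-1}(p^n\Z_p)$. Indeed, the towers of $\hat v_{l,i}$ and $\hat v_{l,i+1}$ agree there up to level $p^n\geq n+1$, so \eqref{eq:tower} applies. In particular $z_{l,i}=0$ if $c_{l,i}=0$.
\item[(ii)] If $I_l$ starts at $i$, then $z_{l,i}=-c_{l,i}\otimes x_{l,i+1}$. Indeed, $y_{l,i}=v_{l,i+1}-c_{l,i}$, and $v_{l,i+1}\otimes x_{l,i+1}=0$ by \eqref{eq:tower}.
\end{itemize}

If $B$ is an infinite Demushkin group, apply Proposition~\ref{prop:Dem} to the $\beta_i$ on each maximal window where all $\nu_i=1$. This gives $B$-modules $P'_i$ with $y'_i(x'_i)=\beta_i$, and $y'_i\otimes x'_{i+1}=0$ on the edges of that window. At its first point, $(P'_i,x'_i,y'_i)=(k,1,\beta_i)$. For all other $i$, and for all other $B$, take this last triple as the definition. Finally put
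\[P_i=P'_i\otimes\bigotimes_{I_l\ni i}P_{l,i},\qquad
x_i=x'_i\otimes\bigotimes_{I_l\ni i}x_{l,i},\qquad
y_i=y'_i\prod_{I_l\ni i}y_{l,i}.\]
Then $y_i(x_i)$ is the class \eqref{eq:normal}.

\smallskip
{\sl Step 4: the edges.} By Lemma~\ref{lem:factor} it remains to show that $y_i\otimes x_{i+1}=0$. By graded commutativity, it suffices that a product of some of its factors be zero.

If some $c_{l,i}=0$, use (i). By \eqref{eq:edge} this settles $B=\Z/2$, whose cohomology ring is a domain. It also settles type $(0,1,0)$, hence free $B$, and the edges treated in Step~2. For type $(1,0,1)$ we have $y'_i\otimes x'_{i+1}=0$.

In each remaining case, $y_i\otimes x_{i+1}$ has a factor $z_{l,i}\beta$, where $\beta\in\rmH^1(B)$ and $c_{l,i}\beta=0$ by \eqref{eq:edge}:
\begin{itemize}
\item At a remaining edge of type $(1,1,0)$, take $\beta=y'_i=\beta_i$.
\item At an edge of type $(0,2,0)$, let $l,l'$ be the two indices. The preceding edge, if there is one, has $o_{i-1}\leq1$. So we may assume that $I_{l'}$ starts at $i$, and take $\beta=c_{l',i}$ by (ii).
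\end{itemize}
Choose $\hat c_{l,i}$ by Lemma~\ref{lem:norm}, with $N=n$. These choices are independent for different edges. The inflation of $\beta$ is then a corestriction from $A_{[i,i+1]}\rtimes V$, where $z_{l,i}$ vanishes by (i). The projection formula gives $z_{l,i}\beta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Theorem~\ref{thm:main} is the case $A=0$ of the following statement.

\begin{thm}
For every frame and every reduced framed system $a$, there is a Massey system for $(\alpha_i)$ in $C(A\rtimes G_0)$ whose restriction to $A$ is the pull-back of $a$.
\end{thm}

\begin{proof}
We use induction on the construction of $G_0$, for all $A$ and all sequences at once. On windows containing an index with $\alpha_i=0$ we take the zero cochain. So we may assume that all $\alpha_i\neq0$. Restriction $C(G)\to C(A)$ is surjective. By Lemma~\ref{lem:framed}, it therefore suffices to extend the pull-back of {\sl some} framed system for the given frame.

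If $G_0$ is a block, pull back the system of Proposition~\ref{prop:block} along $G\to A_I\rtimes G_0$.

Suppose that $G_0=G_1*G_2$. The restriction map
\[C(G)\longrightarrow C(A\rtimes G_1)\times_{C(A)}C(A\rtimes G_2)\]
is surjective, because the two subgroups intersect in $A$. It is a quasi-isomorphism by (LH), the Mayer--Vietoris sequence of the fibre product, and $\rmH^\bullet(G_0)=\rmH^\bullet(G_1)\times_k\rmH^\bullet(G_2)$. By induction, the pull-back of $a$ extends to both subgroups. The resulting system in the fibre product lifts to $C(G)$ by Proposition~\ref{prop:GM}.

Suppose that $G_0=\Z_p\rtimes G_1$. Then $G=A'\rtimes G_1$, with $A'=A\times\Z_p$. Choose a family $(t'_h,I'_h)$ satisfying \eqref{eq:adapted} for $A'$. Since $t'_h|_A\in W_{I'_h}$, we can choose its lifts so that
\[\hat t'_h|_A=\sum_{I_l\supseteq I'_h}\mu_{hl}\hat t_l,\qquad\mu_{hl}\in\Z_p.\]
The matrix $(\mu_{hl})$ defines maps $A_I\to A'_I$, compatible with the projections and with $A\subseteq A'$. Take a reduced framed system $a'$ for $A'$. By induction its pull-back extends to $G$. The restriction of this extension to $A$ comes from the framed system obtained by pulling back $a'$ along the maps $A_I\to A'_I$.
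\end{proof}

\section{Non-vanishing of Massey products of arbitrary classes}

We turn a failure of formality into a non-vanishing Massey product. We first do so in $C(G)\otimes R$, where $R$ is an exterior algebra on generators of large degree. We then realize these generators in the cohomology of $\Z_p^d\rtimes G$. Throughout, $n\geq3$ and $\cO=k[Y]/(Y^{n-1})$.

\subsection{Cup-comparisons}
Let $G=\langle g_1,\ldots,g_m\mid r_\lambda\rangle$ be a finite minimal pro-$p$ presentation, and let $(\chi_s)$ be the dual basis of $\rmH^1(G)$. Write
\[r_\lambda(1+X_1,\ldots,1+X_m)-1=\sum_{j\geq2}f_{\lambda,j}(X),\qquad Q=k\langle X_1,\ldots,X_m\rangle/(f_{\lambda,2}),\]
with $f_{\lambda,j}$ homogeneous of degree $j$. The $f_{\lambda,2}$ are dual to the cup-product \cite[Prop.~3.9.13]{NSW}, so $\sum_s\chi_s\otimes X_s$ has square zero in $\rmH^\bullet(G)\otimes Q$.

Let $I_G$ be the augmentation ideal of $k[[G]]$. Following \cite{PQ}, a {\sl cup-comparison through degree $n$} is an isomorphism $k[[G]]/I_G^{n+1}\simeq Q/Q_{>n}$ sending $g_s-1$ to $X_s$ plus higher terms.

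\begin{lem}\label{lem:grading}
Suppose that for every $N$ the equations
\begin{equation}\label{eq:rees}
\sum_{j=2}^nY^{j-2}f_{\lambda,j}(\xi_1,\ldots,\xi_m)=0
\end{equation}
have a solution in $(Q/Q_{>N})\otimes\cO$ with $\xi_s\equiv X_s\bmod Y$. Then $G$ has a cup-comparison through degree $n$.
\end{lem}

\begin{proof}
By compactness there is such a solution in $\hat Q\otimes\cO$, where $\hat Q$ is the completion of $Q$. Let $\mathcal A$ be the quotient of $\cO\langle\langle\xi\rangle\rangle$ by the closed ideal of the relations \eqref{eq:rees}. A solution gives a map $\mathcal A\to\hat Q\otimes\cO$. This map is an isomorphism modulo $Y$ and its target is $\cO$-free, so it is an isomorphism. The solutions thus form a torsor under the group of continuous $\cO$-automorphisms of $\hat Q\otimes\cO$ which are trivial modulo $Y$. The powers of $Y$ give this group a finite filtration whose quotients are $k$-vector spaces.

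The same holds over a finite field $k'$ with $p\nmid[k':k]$ and $|k'|>n$. Give $X_s$ and $\xi_s$ weight $1$, and $Y$ weight $-1$. Then $k'^\times\rtimes\mathrm{Gal}(k'/k)$ acts on both algebras, hence on the torsor. Its order is prime to $p$, so it has a fixed point.

This fixed point is a solution over $k$ whose weights are congruent to $1$ modulo $|k'|-1$. They are at least $2-n$, hence at least $1$. Since \eqref{eq:rees} is homogeneous, the parts of weight $1$ again form a solution. Replacing $Y$ by $1$ in these parts gives a map $k[[G]]/I_G^{n+1}\to Q/Q_{>n}$ with the required linear terms. It is surjective. It is injective because $\operatorname{gr}k[[G]]$ is a quotient of $Q$.
\end{proof}

\subsection{A rigid family of commuting matrices}
The next lemma rests on the classical coordinatization argument of von Staudt and von Neumann.

\begin{lem}\label{lem:rigid}
Let $\cE$ be a finite $k$-algebra. There is a finite left $\cE$-module $W$, graded by a lattice with basis $(e_j)$, with commuting $\cE$-linear operators $u_j$ of weight $e_j$, which has the following property.

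Let $\tilde u_j$ be commuting $\cO$-linear lifts of the $u_j$ to $W\otimes\cO$, of the same weights. Let $Z$ be the algebra of $\cO$-linear endomorphisms of weight $0$ commuting with them. There is an $\cO$-algebra map $Z\to\cE\otimes\cO$ which sends every lift of multiplication by $x\in\cE$ to a lift of $x$.
\end{lem}

\begin{proof}
Let $U,K$ range over the left submodules of $V=\cE^3$, and take the lattice with basis $e_U,e'_K$. The non-zero weight spaces of $W$ are among
\[W_0=V,\qquad W_{-e_U}=U,\qquad W_{e'_K}=V/K,\qquad W_{e'_K-e_U}=U\ \ (U\not\subseteq K).\]
The operator $u_U$ consists of the natural maps $U\to V$ and $U\to V/K$. The operator $u'_K$ consists of the projection $V\to V/K$ and the identity maps $U\to U$. They commute.

Given lifts, let $\tilde U\subseteq V\otimes\cO$ be the image of $U\otimes\cO$ under $\tilde u_U$. It is a $Z$-stable free summand lifting $U$. If $U\subseteq K$, commutativity gives $\tilde u'_K(\tilde U)=0$. Taking $U=K$ and counting dimensions, we see that $\tilde K$ is the kernel of $\tilde u'_K$ on $V\otimes\cO$. Thus $U\mapsto\tilde U$ preserves inclusions, and by Nakayama's lemma it preserves sums.

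The three axes give $V\otimes\cO=P_1\oplus P_2\oplus P_3$. The graph of $x\mapsto xa$ in the $(i,j)$-plane lifts to the graph of a $Z$-linear map $\rho^{ij}_a\colon P_i\to P_j$. The submodule $\{(x,xc,x(a+cb))\}$ lies in each of
\[\{x_2=x_1c\},\qquad\{x_3=x_1(a+cb)\},\qquad\{x_3=x_1a+x_2b\}.\]
These three are sums of graphs and axes. Passing to the lifts gives
\[\rho^{13}_{a+cb}=\rho^{13}_a+\rho^{23}_b\rho^{12}_c.\]
Identify $P_2$ and $P_3$ with $P_1$ by $\rho^{12}_1$ and $\rho^{13}_1$. The identity shows that $\rho^{12}=\rho^{13}=\rho^{23}$, and that this is a right action of $\cE$ on $P_1$. It lifts the regular action, so $P_1$ is free over $\cE\otimes\cO$ on a lift of $1$. The action of $Z$ on $P_1$ is the required map.
\end{proof}

\subsection{The test sequence}
Below, a {\sl polynomial system} over a graded algebra is a finite set of homogeneous polynomial equations in finitely many unknowns of prescribed degrees.

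\begin{prop}\label{prop:test}
Suppose that $G$ has no cup-comparison through degree $n$, and let $D_0\geq1$. There exist an exterior algebra $R$ on finitely many generators of odd degrees greater than $D_0$, homogeneous classes $\alpha_1,\ldots,\alpha_n\in\rmH^\bullet(G)\otimes R$ of positive degree satisfying \eqref{eq:cup}, and a polynomial system $(*)$ over $R$, such that:
\begin{itemize}
\item[(i)] if $R\to R'$ is a map of finite graded-commutative algebras and the images of the $\alpha_i$ have a Massey system in $C(G)\otimes R'$, then $(*)$ has a solution in $R'$;
\item[(ii)] the system $(*)$ has no solution in $R$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:grading}, choose $\cE=Q/Q_{>N}$ so that \eqref{eq:rees} has no solution in $\cE\otimes\cO$ lifting $(X_s)$. Take $W$ from Lemma~\ref{lem:rigid}. We construct the data for every integer $c\geq2$, and show that (ii) holds for some $c$.

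\smallskip
{\sl The classes.} Put $W'=\bigoplus_{|h|\leq c}W\Sigma^h$, and enlarge the weight lattice by a coordinate recording $h$. Let $v_1,\ldots,v_e$ be the following commuting operators on $W'$: the truncated shifts $v_1=\Sigma$ and $v_2=\Sigma^2$, and the $u_j$.

Fix an even $D>\max\{D_0,e+1\}$. Choose a homomorphism $\deg$ from the lattice to $D\Z$ which is negative on the basis and separates the weights occurring in $\End(W')$. Let $y_j$ be exterior generators of degree $1-\deg v_j$. The algebra $\Lambda(y)\otimes\End(W')$ is zero in degree $-1$. In degree $0$ it consists of the endomorphisms of weight $0$. In degree $1$ it consists of the sums $\sum y_j\otimes v'_j$ with $v'_j$ of the same weight as $v_j$. The element
\[\mu=\sum_jy_j\otimes v_j+\sum_s\chi_s\otimes X_s\in\rmH^\bullet(G)\otimes\Lambda(y)\otimes\End(W')\]
has degree $1$ and square zero. Let $(\mu_{ab})$ be its matrix in a homogeneous basis $(w_a)$ of $W'$.

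Obtain $R$ from $\Lambda(y)$ by adjoining exterior generators $\eta_{i,a}$, $0\leq i\leq n$, of degree $\delta_i-\deg w_a$. Here $0\ll\delta_0\ll\cdots\ll\delta_n$ are odd. Put $\omega_i=\prod_a\eta_{i,a}$, and let $\eta^*_{i,a}$ be the signed monomial with $\eta_{i,a}\eta^*_{i,a}=\omega_i$. Thus $\eta_{i,b}\eta^*_{i,a}=0$ for $b\neq a$. Define the homogeneous classes
\[\alpha_i=\sum_{a,b}\mu_{ab}\,\eta^*_{i-1,a}\eta_{i,b}.\]

The elements $\eta^*_{i-1,a}\eta_{i,b}\otimes E_{\{i\}}$ of $R\otimes\fn$ have even degree $\deg w_a-\deg w_b$. They multiply like the matrix units $(a,b)$ in the blocks $(i-1,i)$, since the signs arising do not depend on $a,b$. So they generate a copy of $\End(W')\otimes\fn_0$, where $\fn_0$ is the algebra of strictly upper triangular matrices of size $n+1$. If $J\in\fn_0$ is the Jordan block, then $\sum\alpha_i\otimes E_{\{i\}}=\mu J$. This proves \eqref{eq:cup}.

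The $\delta_i$ grow so fast that the degree of a monomial, known up to $\pm1$, determines how many $\eta_{i,a}$ it contains for each $i$. Therefore
\begin{equation}\label{eq:low}
R\otimes\fn=\Lambda(y)\otimes\End(W')\otimes\fn_0\qquad\text{in degrees }-1,0,1.
\end{equation}

\smallskip
{\sl The system.} The unknowns of $(*)$ are the components of elements $M,S_s,K_\lambda$ of $R\otimes\fn$, of degrees $1,0,-1$ respectively. The equations are
\begin{gather*}
M\equiv\sum_jy_jv_jJ,\qquad S_s\equiv X_sJ\qquad\text{modulo windows of length}\geq2,\\
M^2=0,\qquad MS_s=S_sM,\qquad\sum_{j=2}^nf_{\lambda,j}(S_1,\ldots,S_m)=MK_\lambda+K_\lambda M.
\end{gather*}
To prove (i), decompose a Massey system as $M+S+K+\cdots$ according to the degree in $C(G)$. The Maurer--Cartan equation says that $M^2=0$ and that each $S(g)$ commutes with $M$. It also says that $g\mapsto1+S(g)$ is multiplicative modulo the elements $MK'+K'M$ with $\deg K'=-1$. These form an ideal in the degree zero centralizer of $M$. So $S_s=S(g_s)$ gives a solution.

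\smallskip
{\sl Proof of (ii).} Suppose that $(*)$ is solvable in $R$ for every $c$. By \eqref{eq:low}, $K_\lambda=0$ and $M=\sum y_jN_j$. A solution therefore consists of commuting operators $N_j$ on $W'\otimes k^{n+1}$ and operators $S_s$ commuting with them, with $\sum_jf_{\lambda,j}(S)=0$. Their weights and leading terms are those of $v_jJ$ and $X_sJ$. None of them lowers $h$, so a solution for $c+1$ induces one for $c$. By compactness we get such operators on $\cV=W[\Sigma^{\pm1}]\otimes k^{n+1}$.

The operator $N_1$ has leading term $\Sigma J$, so it makes $\cV$ a free module over $k[N_1]/(N_1^{n+1})$. Write $N_j=N_1N'_j$ and $S_s=N_1S'_s$, with $N'_j,S'_s$ homogeneous endomorphisms of this module. On $\bar\cV=\cV/N_1^{n-1}\cV$ the $N'_j$ commute with each other and with the $S'_s$, and $\sum_jN_1^{j-2}f_{\lambda,j}(S')=0$. The operator $N'_2$ lifts $\Sigma$, so it is invertible. Put
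\[Y=N_1(N'_2)^{-1},\qquad\tilde v_j=N'_2N'_j\ \ (j\geq3),\qquad\xi_s=N'_2S'_s.\]
These operators preserve the part $h=0$ of $\bar\cV$, which is isomorphic to $W\otimes\cO$ as a graded $\cO$-module. On it the $\tilde v_j$ are commuting lifts of the operators of Lemma~\ref{lem:rigid}. The $\xi_s$ lie in $Z$, lift the $X_s$, and satisfy \eqref{eq:rees}. Their images in $\cE\otimes\cO$ contradict the choice of $\cE$.
\end{proof}

\subsection{Passing to semidirect products}
A long sum of monomials in disjoint variables behaves like a new variable. For polynomials this principle is familiar from \cite{AH}. We prove the version we need with Ramsey's theorem.

\begin{lem}\label{lem:ramsey}
Let $R'$ be a finite graded-commutative algebra, and $\eta$ an exterior generator of odd degree $\delta$. Suppose that a polynomial system has no solution in $R'\otimes\Lambda(\eta)$. For large $L$ it has none after the substitution
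\[\eta\longmapsto\eta_L=\sum_{l=1}^Lx_{1,l}\cdots x_{\delta,l}\in R'\otimes\Lambda(x_{s,l}),\qquad\deg x_{s,l}=1.\]
\end{lem}

\begin{proof}
For $T\subseteq[1,\delta]$ and $f\colon T\to[1,L]$, let $z(f)\in R'$ be the coefficient of $\prod_{s\in T}x_{s,f(s)}$ in $z$. The non-empty fibres of $f$ form an ordered partition $F$ of $T$.

Suppose that a solution exists and that $L$ is large. By Ramsey's theorem there is a $\delta$-element set $\Theta\subseteq[1,L]$ such that, for each entry $z$ of the solution and each $f$ with values in $\Theta$, the coefficient $z(f)$ depends only on $F$. Write it as $z(F)$. For homogeneous $z,z'$ we have
\[(zz')(f)=\sum_{T=T'\sqcup T''}\pm z(f|_{T'})z'(f|_{T''}),\]
with signs independent of $f$. So the elements with this property form a graded subalgebra, which contains $R'$ and $\eta_L$. On it define
\[\phi(z)=z(\varnothing)+\sum_F(-1)^{|F|-1}z(F)\,\eta.\]
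Here $F$ runs over the ordered partitions of $[1,\delta]$ with $1$ in the first block, and $|F|$ is the number of blocks. Then $\phi$ preserves degrees, fixes $R'$, and sends $\eta_L$ to $\eta$.

We claim that $\phi$ is multiplicative. In $\phi(zz')$, the terms with $T'$ or $T''$ empty give $\phi(z)\phi(z')$. Fix non-empty $T',T''$, say with $1\in T'$, and consider the first block $F_0$ of $F$ which meets $T''$. If $F_0$ meets $T'$, split it into $F_0\cap T'$ followed by $F_0\cap T''$. If not, merge it with the preceding block. This involution preserves the ordered partitions induced on $T'$ and $T''$ and changes $|F|$ by one. So the other terms cancel. Applying $\phi$ to the solution gives a contradiction.
\end{proof}

Suppose that $\theta\equiv1\bmod q$, where $q\geq3$ is a power of $p$. Then $\rmH^\bullet(\Z_p^d\rtimes G)=\rmH^\bullet(G)\otimes\Lambda$, with $\Lambda=\Lambda(t_1,\ldots,t_d)$. Let $\partial_j$ denote the derivative with respect to $t_j$.

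\begin{lem}\label{lem:untwist}
Let $n\leq q$, and suppose that $(\partial_j\alpha_1)\cdots(\partial_j\alpha_n)=0$ for all $j$. If $(\alpha_i)$ has a Massey system in $C(\Z_p^d\rtimes G)$, then it has one in $C(G)\otimes\Lambda$.
\end{lem}

\begin{proof}
The group $\bar G=(\Z/q)^d\times G$ is a quotient of both $\Z_p^d\rtimes G$ and $\Z_p^d\times G$. Since $C(\Z_p^d\times G)$ maps to $C(G)\otimes\Lambda$, it suffices to find a Massey system on $\bar G$.

The functions $\binom xs$, $0\leq s<q$, form a basis of the $k$-valued functions on $\Z/q$. Give $\binom xs$ weight $s$. By Vandermonde's identity, this grades the dg algebra $C(\bar G)$ by one weight for each coordinate $j$. Its cohomology is $\rmH^\bullet(G)\otimes\Lambda\otimes k[\zeta_1,\ldots,\zeta_d]$, where $t_j$ has $j$-weight $1$ and $\zeta_j$ has $j$-weight $q$.

Let $F_s$ be the subcomplex where all weights are at most $s$. Inflation $F_s\to C(\Z_p^d\rtimes G)$ is a quasi-isomorphism for $1\leq s<q$. Apply Proposition~\ref{prop:GM} to $\bigoplus_IF_{|I|}\otimes E_I$, modulo $E_{[1,n]}$. We obtain a defining system $a_I\in F_{|I|}$ for $(\alpha_i)$ whose value $z$ inflates to zero. If all weights of $z$ are less than $q$, then $z=0$, and we are done.

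It remains to show, for $n=q$, that the part of $z$ of $j$-weight $q$ is zero. This part is the value of the defining system for $(t_j\partial_j\alpha_i)$ formed by the parts of the $a_I$ of $j$-weight $|I|$. Write $\bar G=\Z/q\times G'$, separating the $j$-th coordinate, and pass to $C(\Z/q)\otimes C(G')$. The parts of $j$-weight $2,\ldots,q-1$ are acyclic, so all defining systems with these weights are gauge equivalent. One of them is $\sum_{0<s<q}\binom xs\otimes N^s$, where $N=\sum_ic_i\otimes E_{\{i\}}$ and $c_i$ represents $\partial_j\alpha_i$. Its value is a multiple of $(\partial_j\alpha_1)\cdots(\partial_j\alpha_q)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
For $d\geq2$, the algebra $C(\Z_p^d\rtimes G)$ is $A_n$-formal for $3\le n<b$. That is, it has a minimal $A_\infty$-model with $m_3=\cdots=m_n=0$. If $(\varphi_s)$ is the $A_\infty$-map from this model and \eqref{eq:cup} holds, the cochains $\pm\varphi_{j-i+1}(\alpha_i,\ldots,\alpha_j)$ solve \eqref{eq:system} on windows of length at most $n$. So the Massey products of such sequences contain $0$ in length less than $b$, as in \cite[Rem.~1.10]{PQ}, and they are defined in length $b$.

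Assume now that $n=b<\infty$. It suffices to find, for one $d$, a sequence of length $n$ which satisfies \eqref{eq:cup} and has no Massey system. Indeed, it persists for larger $d$ by retraction, and appending zeros gives a failure in every greater length.

Replace $G$ by $\Z_p^2\rtimes G$, so that $C(G)$ is not $A_n$-formal. The algebra $\rmH^\bullet(G)$ is Koszul \cite[Thm.~A]{MPQT}. For such groups, a cup-comparison through degree $n$ implies $A_n$-formality \cite[Thm.~1.1]{PQ}. Hence $G$ has none. As $G$ is torsion-free, $\Z/2$ is not one of its blocks, and $\cd G<\infty$. Take $R$, $(\alpha_i)$ and $(*)$ from Proposition~\ref{prop:test}, with $D_0=\cd G$.

\smallskip
{\sl Case (a): $\epsilon=0$.} By the values of $b$ recalled in the Introduction, $\theta\equiv1\bmod q$ for some power $q\geq n$ of $p$. Apply Lemma~\ref{lem:ramsey} to the generators of $R$ in turn. We get a map $\iota\colon R\to\Lambda=\Lambda(t_1,\ldots,t_d)$ such that $(*)$ has no solution in $\Lambda$.

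Each $t_j$ occurs in just one monomial of the image of just one generator, and that monomial has degree greater than $1$. So all the $\partial_j\iota(\alpha_i)$ are multiples of one monomial of positive degree, and their product is zero. By Lemma~\ref{lem:untwist} and Proposition~\ref{prop:test}(i), the classes $\iota(\alpha_i)$ have no Massey system on $\Z_p^d\rtimes G$.

\smallskip
{\sl Case (b): $\epsilon\neq0$.} Here $p=2$ and $n=3$. For a generator $\eta$ of $R$, of degree $\delta$, put $G_\eta=\Z_2^\delta\rtimes G$, with coordinate classes $x_1,\ldots,x_\delta$. The Koszul resolution $\Omega_\eta\to\Lambda(\eta)$ is the free dg algebra on generators $\eta_s$, $s\geq1$, of degree $s(\delta-1)+1$, with $d\eta_s=\sum_{0<a<s}\eta_a\eta_{s-a}$. Since $\cd G_\eta<2\delta$, there is a dg map $\Omega_\eta\to C(G_\eta)$ sending $\eta_1$ to $x_1\cdots x_\delta$.

Let $G'=\Z_2^d\rtimes G$ be the fibre product of the $G_\eta$ over $G$. We obtain dg maps
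\begin{multline*}
C(G)\otimes R\xleftarrow{\ \sim\ }C(G)\otimes\bigotimes_\eta\Omega_\eta\longrightarrow C(G)\otimes\bigotimes_\eta C(G_\eta)\\
\xleftarrow{\ \sim\ }C\Bigl(G\times\prod_\eta G_\eta\Bigr)\longrightarrow C(G').
\end{multline*}
They induce a ring map $\iota\colon H=\rmH^\bullet(G)\otimes R\to\rmH^\bullet(G')$ which carries Massey products into Massey products.

This map has an $H$-linear retraction. Indeed, by (LH), $\rmH^\bullet(G_\eta)$ has an $\rmH^\bullet(G)$-basis consisting of $1$, $x_1\cdots x_\delta$, and the products $\prod_{s\in T}(x_s+\epsilon)$ with $\varnothing\neq T\subsetneq[1,\delta]$. By \eqref{eq:square}, these last products are killed by $x_1\cdots x_\delta$. They therefore span a submodule complementary to $\rmH^\bullet(G)\otimes\Lambda(\eta)$. Now take the tensor product over $\rmH^\bullet(G)$ of the resulting retractions.

Let $z\in\langle\alpha_1,\alpha_2,\alpha_3\rangle\subseteq H$. If the Massey product of the $\iota(\alpha_i)$ contained $0$, then $\iota(z)$ would lie in the ideal generated by $\iota(\alpha_1)$ and $\iota(\alpha_3)$. The retraction would give $z\in\alpha_1H+H\alpha_3$, and hence a Massey system in $C(G)\otimes R$. This contradicts Proposition~\ref{prop:test}. \qed

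\begin{thebibliography}{99}
\bibitem{AH} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291--309.
\bibitem{Dw} W.G.~Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.
\bibitem{EM} S.~Eilenberg and J.C.~Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. \textbf{40} (1966), 199--236.
\bibitem{La} J.P.~Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. \textbf{19} (1967), 106--132.
\bibitem{Ma} E.~Matzri, \emph{Higher triple Massey products and symbols}, J. Algebra \textbf{527} (2019), 136--146.
\bibitem{MR} A.~Milham and C.L.~Rogers, \emph{On the Goldman--Millson theorem for $A_\infty$-algebras in arbitrary characteristic}, arXiv:2205.13099.
\bibitem{MPQT} J.~Min\'a\v{c}, F.W.~Pasini, C.~Quadrelli and N.D.~T\^an, \emph{Koszul algebras and quadratic duals in Galois cohomology}, Adv. Math. \textbf{380} (2021), 107569.
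\bibitem{MT} J.~Min\'a\v{c} and N.D.~T\^an, \emph{Counting Galois $\mathbb U_4(\mathbb F_p)$-extensions using Massey products}, J. Number Theory \textbf{176} (2017), 76--112.
\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem{PQ} A.~P\'al and G.~Quick, \emph{On the completed group algebra and formality for pro-$p$ groups}, preprint (2026), arXiv:2612.15091.
\bibitem{PS} A.~P\'al and E.~Szab\'o, \emph{The strong Massey vanishing conjecture for fields with virtual cohomological dimension at most $1$}, arXiv:1811.06192.
\bibitem{Ps} P.~Pstr\k{a}gowski, \emph{The Elementary Type Conjecture is true}, preprint (2026), arXiv:2612.34634.
\bibitem{Q1} C.~Quadrelli, \emph{Massey products in Galois cohomology and the Elementary Type Conjecture}, arXiv:2203.16232.
\bibitem{Q2} C.~Quadrelli, \emph{Massey products in Galois cohomology and Pythagorean fields}, arXiv:2312.07967.
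\end{thebibliography}
\end{document}
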